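\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the convergence of multiple FK--Ising interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izyurov proved that the interfaces of the critical FK--Ising model with alternating wired and free boundary conditions converge to a multiple SLE$_{16/3}$ with an explicit partition function. We give a shorter proof. It includes the convergence of the martingale observable, which was an external input in the original argument and is obtained here by counting dimensions. Tightness, and the convergence of the time at which an interface splits the domain, both follow from aiming one interface at several fixed targets.
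\end{abstract}

\maketitle

\section{Introduction}

Schramm--Loewner evolutions \cite{Sch} are the natural candidates for the limits of interfaces in critical lattice models. If the boundary conditions change at two points, only a parameter $\kappa$ has to be found. For the FK--Ising model, that is, the random-cluster model with $q=2$, it is $\kappa=16/3$ \cite{Smi,CDHKS}. If they change at $2n$ points $x_1,\dots,x_{2n}$, there are $n$ interfaces, and one must also find a function $Z$ of these points, the \emph{partition function} \cite{BBK,Dub}. In the half-plane $\HH$, the interface from $x_1$ should have Loewner maps $g_t$ and driving function $W_t$ satisfying
\begin{equation}\label{sde}
dW_t=\sqrt{\kappa}\,dB_t+\kappa\,\partial_1\log Z(X_t)\,dt,\qquad X_t=(W_t,g_t(x_2),\dots,g_t(x_{2n})).
\end{equation}

For the FK--Ising model, the case $n=2$ was settled in \cite{CS12,KS18}. Beffara, Peltola and Wu \cite{BPW} proved convergence for every $n$ conditionally on the connection pattern, without a formula for the limit. Karrila \cite{Kar19} developed a general method for passing from initial segments to entire curves. The unconditioned law was predicted by Flores, Simmons, Kleban and Ziff \cite{FSKZ} and established by Izyurov \cite{Izy22}. Feng, Peltola and Wu \cite{FPW} later treated the other ways of wiring the arcs to each other, and computed the connection probabilities. This paper gives a new proof of Izyurov's theorem.

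\begin{thm}\label{main}
Consider the critical FK--Ising model in discrete approximations of a simply connected domain $(\Omega;b_1,\dots,b_{2n})$. Let the arcs $(b_{2k-1},b_{2k})$ be free, and let the other arcs be wired, all together. As the mesh tends to zero, the $n$ interfaces converge jointly in law to the multiple SLE$_{16/3}$ with partition function
\begin{equation}\label{Z}
Z(x)=\prod_{k=1}^n(x_{2k}-x_{2k-1})^{-1/8}\Big(\sum_{\sigma\in\{\pm1\}^n}\prod_{j<k}\chi_{jk}^{\sigma_j\sigma_k/4}\Big)^{1/2},
\end{equation}
where $\chi_{jk}=\frac{(x_{2j}-x_{2k})(x_{2j-1}-x_{2k-1})}{(x_{2j}-x_{2k-1})(x_{2j-1}-x_{2k})}$.
\end{thm}

As in \cite{Izy22}, the convergence is that of entire curves, and the domains may be rough. The assumptions on the approximation are stated at the start of Section~\ref{sec:tight}, and the limit is described in Definition~\ref{def}.

We keep the general plan of \cite{Izy22}: find a martingale, expand it at the tip of the curve, and use induction on $n$. Three observations make it shorter.
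\begin{itemize}
\item There is one observable for each free arc. Their limits span an $n$-dimensional space of functions whose pairwise products are, up to a fixed factor, polynomials of degree at most $2n-2$. This determines the space (Proposition~\ref{conv}). We therefore need neither the convergence theorem of \cite{Izy15} nor the computation in the appendix of \cite{CHI15}, on both of which \cite{Izy22} relies. Nor do we have to pass the sign of a normal derivative to the limit, as is done in \cite{CS12,Izy15}.
\item An interface always coincides with one of $n$ auxiliary curves with \emph{deterministic} targets, and each of these satisfies the Kemppainen--Smirnov condition (Lemma~\ref{targets}). This removes the conditioning on the endpoint used in \cite{Kar19,Izy22}.
\item Two auxiliary curves with different targets agree until the discrete domain splits. Their limits cannot agree after the limiting domain splits. So the splitting times converge (Lemma~\ref{split}), and the crossing estimates near the splitting point in \cite{Izy22} become unnecessary.
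\end{itemize}

The results we quote are basic facts of discrete complex analysis \cite{Smi,CS11,CS12}, the crossing bound of \cite{CDH}, and two general theorems on a single random curve \cite{KS17,Kar24}. We use no statement from \cite{Izy22}, and the case $n=1$ is proved along the way.

Several ideas are borrowed. The observable is Smirnov's \cite{Smi}, in the form used for several arcs in \cite{CS12,FPW}, and the first step in the proof of its convergence is also his. The linear relations in Lemma~\ref{explicit} come from \cite{Izy15}, and sums over signs like the one that solves them appear in \cite{CHI21}. Boundary data of the Ising model are encoded by an $n$-dimensional subspace of $\R^{2n}$ in \cite{GP}. Explorations that agree until their targets are separated are familiar from exploration trees \cite{KS19}.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:obs} computes the limit of the observable. Section~\ref{sec:tight} treats subsequential limits of the interfaces, and Section~\ref{sec:proof} identifies them.

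\section{The FK--Ising model}\label{sec:model}

An edge of $\delta\Z^2$ and its dual edge are the diagonals of a square, which we call a \emph{tile}. Every \emph{side} of a tile joins a primal vertex to a dual one. A \emph{polygon} is a bounded simply connected domain $D$ whose boundary, read counterclockwise, consists of a side $b_1$, a dual lattice path, a side $b_2$, a primal lattice path, a side $b_3$, and so on, with $2n$ \emph{marked sides} in all. The dual paths are the \emph{free arcs} and the primal paths are the \emph{wired arcs}. Slits are allowed, and boundary points are understood as prime ends. The domains of \cite{Izy22} become polygons, with the same random edges, when their wired arcs are moved outwards by $\delta/2$.

A configuration declares one diagonal of each tile in $D$ to be open. The edges of the boundary arcs are also open. The critical FK--Ising measure gives a configuration the weight $\sqrt2^{\,o}\,2^{c}$, where $o$ counts open primal edges and $c$ counts primal clusters, all wired arcs being regarded as connected to each other.

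The open diagonals cut the tiles into triangles. In each triangle of $D$, draw the quarter-circle joining the midpoints of the legs, oriented so that primal vertices are on its left. These arcs form disjoint simple loops and $n$ \emph{interfaces}, which run from the odd marked sides to the even ones. Join $b_{2k}$ to $b_{2k-1}$ by a \emph{link} drawn alongside the free arc between them. Then only loops remain, and by Euler's formula the weight is proportional to $\sqrt2^{\,\#\text{loops}}$.

Let $\gamma$ be the interface from $b_1$, let $e_0=b_1,e_1,\dots$ be the sides it crosses, and let $\gamma[0,t]$ be its part up to $e_t$. Call the arcs between $b_2$ and $b_{2n}$ \emph{far}. Let $\tau^\delta$ be the first $t$ for which $e_t$ has an endpoint on a far arc; for $n=1$, let it be the last step. Remove from $D$ the closed triangles traversed by $\gamma[0,t]$.
\begin{itemize}
\item If $t<\tau^\delta$, the component $D_t$ that $\gamma$ is about to enter is a polygon with marked sides $e_t,b_2,\dots,b_{2n}$.
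\item If $n\ge2$, $t=\tau^\delta$, and the arc reached is $(b_J,b_{J+1})$, then $b_2,\dots,b_J$ and $b_{J+1},\dots,b_{2n}$ lie on two polygons $D_R$ and $D_L$. One of the two lists has odd length. The corresponding polygon has $e_t$ as an additional marked side, and $\gamma$ continues in it. (It is empty if $\gamma$ ends at this step.)
\end{itemize}
By the domain Markov property, given $\gamma[0,t]$, the configurations in these polygons are independent and have the FK--Ising law.

We say that polygons $D^\delta$ \emph{converge} to $(\Omega;b_1,\dots,b_{2n})$ if there are conformal maps $\varphi_\delta:D^\delta\to\HH$ and $\varphi:\Omega\to\HH$ such that $\varphi_\delta^{-1}\to\varphi^{-1}$ locally uniformly and the images of the marked sides tend to the distinct points $x_i=\varphi(b_i)$. This is Carath\'eodory convergence. Diameters, and uniform distances between curves up to reparametrization, are spherical. We often use the Beurling estimate in the following form: connected subsets of $D^\delta$ of small diameter have small images under $\varphi_\delta$, uniformly in $\delta$.

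A \emph{quad} is a topological rectangle with two \emph{ends} and two \emph{lateral sides}. Its \emph{modulus} is the extremal distance between the ends.

\begin{lem}[\cite{CDH}]\label{rsw}
For every $\eps>0$ there is $M$ with the following property. Let $Q$ be a quad of modulus at least $M$ contained in a polygon, and condition on any of the primal edges not contained in $Q$. Then, with probability at least $1-\eps$, no open primal path crosses $Q$ while staying $\delta/10$ away from its lateral sides. The same holds for the dual lattice.
\end{lem}

This is \cite[Theorem 1.1(ii)]{CDH} applied to consecutive pieces of $Q$. That theorem bounds the crossing probability away from $1$, for all boundary conditions, when the discrete extremal length is at least $1$. Discrete and continuous extremal lengths are comparable \cite[Proposition 6.2]{Che}. The margin $\delta/10$ takes care of quads thinner than the lattice: a connected set of diameter $O(\delta)$ that respects it can only cross a piece of $Q$ of bounded modulus.

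\section{The martingale observable}\label{sec:obs}

The curves can cross a side $e$ in only one direction, a unit complex number $\nu(e)$. Choose square roots $\theta_i=\nu(b_i)^{-1/2}$ so that $\theta_{2k-1}=\theta_{2k}e^{-\ii w_k/2}$, where $w_k$ is the winding of the $k$-th link. Let $\Lambda_k$ be the loop through $b_{2k-1}$ with the $k$-th link removed, so that it is a path from $b_{2k-1}$ to $b_{2k}$. Define
\begin{equation}\label{obs}
F_k(e)=\theta_{2k-1}\,\E\big[\mathbf 1_{e\in\Lambda_k}\,e^{-\frac{\ii}{2}\operatorname{wind}_{\Lambda_k}(b_{2k-1}\to e)}\big]\in\nu(e)^{-1/2}\R,
\end{equation}
where $e\in\Lambda_k$ means that the path visits the midpoint of $e$.

The path $\Lambda_1$ begins with $\gamma$. Let $F^t$ be the observable $F_1$ of the polygon $D_t$, with the square root at $e_t$ continued along $\gamma$. By the Markov property, $F^t(e)$ is the expression \eqref{obs} with the expectation conditioned on $\gamma[0,t]$. Thus \emph{$F^t(e)$ is a martingale} as long as $t<\tau^\delta$ and $e$ is a side of $D_t$.

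For $a\in\R^n$, put $G_a=\sum_ka_kF_k$, and define real linear forms $s_i(a)=G_a(b_i)/\theta_i$. If $j\neq k$, then $\Lambda_j$ visits either both of $b_{2k},b_{2k-1}$, through the $k$-th link, or neither. So $F_j$ contributes equally to $s_{2k-1}$ and $s_{2k}$. On the other hand, $F_k$ contributes $1$ and $-1$, because a simple loop winds by $\pm2\pi$. Hence
\begin{equation}\label{indep}
s_{2k-1}(a)-s_{2k}(a)=2a_k .
\end{equation}

We recall three standard properties of $G=G_a$.
\begin{enumerate}
\item For each tile $z$ of $D$ there is a number $G(z)$ whose projection to $\nu(e)^{-1/2}\R$ is $G(e)$, for all four sides $e$ of $z$. Smirnov's proof \cite{Smi} is not affected by the links. Pair the configurations that differ only in $z$. If $\Lambda_k$ visits $z$, it does so once in one of them and twice in the other, whose weight is $\sqrt2$ times smaller. Up to a common factor and conjugation, the pair contributes $1+\sqrt2$, $(1+\sqrt2)e^{-\ii\pi/4}$, $-\ii$, $e^{\ii\pi/4}$ to consecutive sides. These are projections of $1+\sqrt2-\ii$.
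\item Consequently \cite[Lemmas 3.6 and 3.8]{Smi}, there is a function $H$ on primal and dual vertices with $H(v)-H(d)=|G(e)|^2$ for each side $e$ with primal endpoint $v$ and dual endpoint $d$. At vertices surrounded by four tiles of $D$, it is subharmonic on the primal lattice and superharmonic on the dual one. Its increment along a diagonal $vv'$ of a tile $z$ is $\im[G(z)^2(v'-v)]/(\sqrt2\,\delta)$.
\item If $H$ is locally bounded uniformly in $\delta$, then $\delta^{-1/2}G$ is locally bounded and Lipschitz uniformly in $\delta$, and its subsequential limits are holomorphic \cite[Theorem 3.12]{CS12}.
\end{enumerate}
Since $|G|$ takes the same value on both legs of a boundary triangle, $H$ is constant on each boundary arc. At $b_i$, its value on the wired arc exceeds its value on the free arc by $s_i(a)^2$.

We now write down the limit of $F_1$. For $x_1<\dots<x_{2n}$, put
\[
\Pi(z)=\prod_{i}(z-x_i),\qquad \rho_k(z)=\frac{z-x_{2k}}{z-x_{2k-1}},\qquad\text{so that}\quad \chi_{jk}=\chi_{kj}=\frac{\rho_j(x_{2k})}{\rho_j(x_{2k-1})}.
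\]
Take $\rho_k^{1/2}$ positive on $\R\setminus[x_{2k-1},x_{2k}]$. Let $\langle\cdot\rangle$ denote the average over $\sigma\in\{\pm1\}^n$ with $\sigma_1=-1$, taken with weights $\prod_{j<k}\chi_{jk}^{\sigma_j\sigma_k/4}$. Define
\begin{equation}\label{f}
f(z;x)=(z-x_1)^{-1/2}\Big(\frac{x_2-x_1}{x_2-z}\Big)^{1/2}\Big\langle\prod_{k\ge2}\Big(\frac{\rho_k(z)}{\rho_k(x_1)}\Big)^{\sigma_k/2}\Big\rangle .
\end{equation}
Both $f$ and $\partial_1\log Z$ extend continuously to $x_{2n}=\infty$. For a polynomial $P$, let
\[
L_k(P)=\frac{P(x_{2k-1})}{|\Pi'(x_{2k-1})|^{1/2}}+\frac{P(x_{2k})}{|\Pi'(x_{2k})|^{1/2}} .
\]

\begin{lem}\label{explicit}
The function $P=f\sqrt{-\Pi}$ is a real polynomial of degree at most $n-1$, and $L_k(P)=0$ for $k\geq2$. In particular, $f$ has no zeros in $\HH$. Moreover,
\begin{equation}\label{tip}
f(x_1+u;x)=u^{-1/2}\big(1+Au+O(u^2)\big),\qquad A=4\,\partial_1\log Z(x),
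\end{equation}
where the bracket is analytic in $u$ and $x$.
\end{lem}

\begin{proof}
Put $r_k=(z-x_{2k-1})\rho_k^{1/2}$, so that $\Pi=\prod r_k^2$. The product $r_k\rho_k^{\sigma_k/2}$ is $z-x_{2k}$ if $\sigma_k=1$, and $z-x_{2k-1}$ otherwise. Hence $P$ is a constant multiple of a real polynomial of degree at most $n-1$. The constant is real because $P(x_1)^2=-\Pi'(x_1)>0$.

The relation $L_k(P)=0$ says that $fr_k$ has opposite values at $x_{2k-1}$ and $x_{2k}$. Only terms with $\sigma_k=1$ contribute to the first value, and only terms with $\sigma_k=-1$ to the second. If two such terms agree in the other signs, the ratio of their contributions is
\[
-\prod_{j\ne k}\chi_{jk}^{\sigma_j/2}\cdot\Big(\frac{\rho_k(x_2)}{\rho_k(x_1)}\Big)^{1/2}\cdot\prod_{j\neq1,k}\chi_{jk}^{-\sigma_j/2}=-\chi_{1k}^{(\sigma_1+1)/2}=-1 .
\]
Here the first product comes from the weights and the last from the factors $\rho_j$. So $P$ has a root in $[x_{2k-1},x_{2k}]$ for every $k\geq2$, and it can have no others.

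Finally, \eqref{f} gives $A=\frac1{2(x_2-x_1)}+\frac12\big\langle\sum_{k\ge2}\sigma_k(\log\rho_k)'(x_1)\big\rangle$. This equals $4\,\partial_1\log Z$, because $\partial_1\log\chi_{1k}=-(\log\rho_k)'(x_1)$ and $\sigma_1=-1$.
\end{proof}

By the lemma, there are continuous functions $C_k$, with $C_1=1$, such that
\begin{equation}\label{square}
f(z;x)^2=\sum_{k=1}^nC_k(x)\Big(\frac1{z-x_{2k-1}}-\frac1{z-x_{2k}}\Big).
\end{equation}

\begin{prop}\label{conv}
Suppose that $D^\delta$ converge, with $x_1<\dots<x_{2n}\le\infty$, and put $c_\delta=2^{-1/4}(\pi/\delta)^{1/2}$. Then $|F_1(b_{2k-1})|^2\to C_k(x)$. For a suitable choice of signs, depending on $\delta$,
\[
\pm c_\delta F_1(z)\to\varphi'(z)^{1/2}f(\varphi(z);x)\qquad\text{locally uniformly in }\Omega .
\]
\end{prop}

\begin{proof}
We may assume $x_{2n}<\infty$; the other case follows by letting the pole of $\varphi$ tend to $b_{2n}$. It suffices to prove the claim along a subsequence of any given sequence. So assume that the bounded linear forms $s_i$ converge, and denote their limits again by $s_i$.

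\emph{Step 1: the squares of the limits.} Fix $a$, and normalize $H$ to vanish on $(b_{2n},b_1)$. Its values on the arcs converge. The bounded harmonic function with the limiting boundary values is $h\circ\varphi$, where
\[
h(z)=\frac1\pi\im\sum_i(-1)^{i+1}s_i(a)^2\log(z-x_i),\qquad\text{and}\qquad\sum_i(-1)^is_i(a)^2=0 .
\]
A vertex that is not surrounded by four tiles either lies on an arc or is the apex of a boundary triangle. In the second case, $H$ differs from its value on the arc by $|G_a(e)|^2$, where $e$ is a leg. This difference is bounded, and it tends to zero uniformly when $\varphi_\delta(e)$ stays away from the marked points. Indeed, $e$ can lie on an interface only if an open path joins the apex to an arc of the opposite type. Such a path crosses the preimage of a half-annulus of diverging modulus, so Lemma~\ref{rsw} applies.

On the primal lattice, $H$ is at most the discrete harmonic extension of its values at these vertices. On the dual lattice, it is at least the corresponding extension. Both extensions tend to $h\circ\varphi$, by the convergence of discrete harmonic measure \cite[Section 3]{CS11}. Since $H(d)\le H(v)$ for adjacent $d$ and $v$, we get $H\to h\circ\varphi$ locally uniformly.

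By properties (2) and (3), along a further subsequence we have $c_\delta G_a\to(\varphi')^{1/2}f_a\circ\varphi$ for all $a$. Here $f_a$ is holomorphic in $\HH$, linear in $a$, and satisfies $\im\int f_a^2=\pi h$. Put $p_a=f_a\sqrt{-\Pi}$. Then
\begin{equation}\label{pa}
p_a(z)^2=\Pi(z)\sum_i\frac{(-1)^is_i(a)^2}{z-x_i},\qquad p_a(x_i)^2=|\Pi'(x_i)|\,s_i(a)^2 ,
\end{equation}
and $p_a^2$ is a real polynomial of degree at most $2n-2$.

\emph{Step 2: counting dimensions.} By \eqref{indep} and \eqref{pa}, the functions $p_a$ form a real vector space $V$ of dimension $n$. By polarization, each product $p_ap_{a'}$ is a real polynomial. So the ratios $p_a/p_{a'}=p_ap_{a'}/p_{a'}^2$ are real rational functions. We can therefore write $V=R\cdot U$, where $R^2$ is rational and $U$ is an $n$-dimensional space of real polynomials without a common zero.

For every $u\in U$, the function $R^2u^2$ is a polynomial of degree at most $2n-2$. As $U$ has no common zero, $R^2$ has no finite poles. As $U$ contains a polynomial of degree at least $n-1$, $R^2$ is constant, and it is positive by \eqref{pa}. Thus \emph{$V$ is the space of all real polynomials of degree at most $n-1$}.

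\emph{Step 3: signs.} Two linear forms with the same square agree up to sign. So there are $\lambda_i=\pm1$, independent of $a$, with $p_a(x_i)=\lambda_i|\Pi'(x_i)|^{1/2}s_i(a)$. Let $a$ be the $k$-th basis vector. Then $s_{2k-1}=1=-s_{2k}$, and $|s_{2j-1}|=|s_{2j}|\leq1$ for all $j$. Hence $h$ vanishes on the wired arcs and attains its minimum $-1$ on $(x_{2k-1},x_{2k})$. By Hopf's lemma its normal derivative has no zero there, and so neither has $p_a$. This forces $\lambda_{2k}=-\lambda_{2k-1}$. Now \eqref{indep} gives
\[
L_k(p_a)=2\lambda_{2k-1}a_k\qquad\text{for all }a\text{ and }k .
\]
By Step 2, the polynomial $P$ of Lemma~\ref{explicit} equals $p_a$ for some $a$. The last formula shows that $a_k=0$ for $k\ge2$. Since $f^2$ has residue $1$ at $x_1$, we have $a_1=\pm1$. Comparing \eqref{square} with \eqref{pa} gives $s_{2k-1}(a)^2=C_k(x)$.
\end{proof}

\section{Tightness and martingales in the limit}\label{sec:tight}

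The assumptions of Theorem~\ref{main} are those of \cite[Section 4]{Izy22}. The polygons converge, the $b_i$ are degenerate prime ends of $\Omega$, and the following regularity condition holds.
\begin{itemize}
\item[(R)] For every $\eps>0$ there is $r>0$ such that, for all $i$ and all small $\delta$, the following has probability at least $1-\eps$. The interface with an endpoint at $b_i$, followed from there until its image under $\varphi_\delta$ is at distance $r$ from $x_i$, has diameter at most $\eps$.
\end{itemize}
Only the convergence of the polygons is assumed until the last paragraph of the paper.

Let $\Gamma^\delta$ be random simple curves joining two boundary points $a_\delta,a'_\delta$ of simply connected domains $U_\delta$ with locally connected boundaries. At a stopping time, a quad in the slit domain is \emph{avoidable} if its lateral sides lie on the boundary and it does not separate the tip from the target. The Kemppainen--Smirnov condition is conformally invariant, and reads as follows.
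\begin{itemize}
\item[(C)] For every $\eps>0$ there is $M$ such that, for every $\delta$ and at every stopping time, an avoidable quad of modulus at least $M$ is later crossed with conditional probability at most $\eps$.
\end{itemize}
For lattice curves it is enough to consider lattice times \cite[Remark 2.9]{KS17}.

Suppose that $(U_\delta;a_\delta,a'_\delta)\to(U;a,a')$ in the Carath\'eodory sense, with uniformizing maps $\varphi_\delta,\varphi$ sending the targets to $\infty$. We say that $a$ is \emph{closely approximated} if it is a degenerate prime end and the following holds: for every $\eps>0$ there is $w\in U$ that, for all small $\delta$, is joined to $a_\delta$ in $U_\delta$ by a path of diameter at most $\eps$.

\begin{thm}\label{KS}
Assume \textup{(C)}.
\begin{itemize}
\item[(a)] \cite[Theorem 1.5 and Corollary 1.7]{KS17} The curves $\varphi_\delta(\Gamma^\delta)$ are tight. If they converge in law to $\eta$, then $\eta$ generates a Loewner chain with strictly increasing capacity and a continuous driving function. The driving functions converge jointly with the curves.
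\item[(b)] \cite[main theorem, Section 4]{Kar24} If, in addition, $a$ and $a'$ are closely approximated, then $(\varphi_\delta(\Gamma^\delta),\Gamma^\delta)$ converges in law to $(\eta,\varphi^{-1}(\eta))$, where $\varphi^{-1}$ is extended by radial limits.
\end{itemize}
\end{thm}

Our formulation of (b) differs from Karrila's in two small ways. First, he asks that $a_\delta\to a$ and that, for small $r$, the point $a_\delta$ be eventually connected inside $B(a,r)$ to a fixed point of the innermost arc of $\partial B(a,r)$ cutting off $a$. Our condition implies this. Indeed, for small $\eps$ the Beurling estimate puts $\varphi(w)$ near $\varphi(a)$, so $w$ is near $a$ and lies in the component of $U\cap B(a,r)$ adjacent to $a$. Second, his domains are uniformly bounded. The general case reduces to this one by the maps $z\mapsto(\sqrt{z-q_\delta}+\sqrt{u-q_\delta})^{-1}$, where $u\in U$ and the points $q_\delta\in\partial U_\delta$ converge.

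We will use the following consequence of (a). After any time, $\eta$ stays in the closure of the complementary component adjacent to its target, and it visits the open component at arbitrarily close later times. In particular, it contains no non-constant arc lying in the boundary.

For even $j$, define a curve $\Gamma_j$ from $b_1$ to $b_j$ as follows. Call a side \emph{wrong} if it has an endpoint on a wired arc in $(b_1,b_j)$ or on a free arc in $(b_j,b_1)$. Follow $\gamma$ up to the middle of the triangle that precedes the first wrong side it crosses. Then \emph{switch} to the hyperbolic geodesic towards $b_j$ in the slit domain. If $\gamma$ crosses no wrong side, it ends at $b_j$, and we put $\Gamma_j=\gamma$. Only sides touching far arcs can be wrong, so every $\Gamma_j$ follows $\gamma$ until $\tau^\delta$, up to half a step.

\begin{lem}\label{targets}
If $\gamma$ ends at $b_I$, then $\gamma=\Gamma_I$. Each $\Gamma_j$ satisfies \textup{(C)}.
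\end{lem}

\begin{proof}
A side crossed by $\gamma$ has its primal endpoint to the left of $\gamma$ and its dual endpoint to the right. The arc $(b_1,b_I)$ is to the right of $\gamma$, and $(b_I,b_1)$ is to the left. So no such side is wrong for $j=I$.

A hyperbolic geodesic never crosses an avoidable quad whose modulus exceeds an absolute constant. To see this, map the domain to a strip: a cross-cut that has both ends on one edge and reaches the midline is at bounded extremal distance from the other edge. The rest of a geodesic is again a geodesic in the slit domain, so (C) holds at times after the switch.

Now take an earlier time and an avoidable quad $Q$ of large modulus. Its lateral sides lie on the same boundary arc between the tip and $b_j$. Suppose that this is the right one; the other case is dual. Cut $Q$ into two halves. If the first half is not crossed before the switch, then the second is still avoidable at the switch, and is never crossed.

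If the first half is crossed before the switch, consider the primal endpoints of the sides met on the way. They form an open path within $\delta$ of the curve. No side is wrong yet, so this path avoids the wired arcs of $(b_1,b_j)$, and hence stays $\delta/10$ away from the lateral sides. It therefore crosses the first half of $Q$, apart from end pieces of bounded modulus. No primal edge contained in the remaining quad was revealed at our stopping time: the revealed closed edges cross the curve, and the revealed open ones lie along its left side. Lemma~\ref{rsw} completes the proof.
\end{proof}

The same applies to every odd starting side. So each interface is one of $n^2$ curves covered by Theorem~\ref{KS}, and we obtain the following.

\begin{cor}\label{transfer}
The images of the interfaces under $\varphi_\delta$ are jointly tight, and their limits contain no non-constant boundary arcs. Suppose that these images converge. Let $U_\delta$ be the polygons themselves or conformal images of them, converging to $U$ with all marked points closely approximated. Then the interfaces in $U_\delta$ converge jointly to the conformal images in $U$ of the limit curves.
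\end{cor}

From now on, $\varphi_\delta(b_{2n})=x_{2n}=\infty$. Pass to a subsequence and use the Skorokhod representation. We may then assume that, almost surely, the index $I$ is eventually constant, each $\varphi_\delta(\Gamma_j)$ converges to a curve $\eta_j$, and $\varphi_\delta(\gamma[0,\tau^\delta])$ converges to a curve $\alpha$. Thus $\alpha$ is an initial segment of every $\eta_j$, and it ends on $[x_2,\infty]$. We also assume that the driving function of $\varphi_\delta(\Gamma_{2n})$ converges almost surely to the driving function $W$ of $\eta_{2n}$.

\begin{lem}\label{split}
Let $n\geq2$. Almost surely, $\alpha$ ends at its first visit to $[x_2,\infty]$, and its endpoint is not a marked point.
\end{lem}

\begin{proof}
Apply (C) at time zero to half-annuli around $x_i$. This shows that $\eta_j$ almost surely avoids $x_i$ for $i\ne1,j$. Taking $j=2$ and $j=2n$, we see that $\alpha$ avoids $x_2,\dots,x_{2n}$.

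Stop $\alpha$ at its first visit to $[x_2,\infty]$. Then $x_2$ and $x_{2n}$ are adjacent to different components $\HH_R$ and $\HH_L$ of its complement. Suppose that $\alpha$ continued beyond this time. As a part of $\eta_2$, the continuation would visit $\HH_R$. As a part of $\eta_{2n}$, it would stay in the closure of $\HH_L$. This is impossible.
\end{proof}

Let $g_t$ be the Loewner maps driven by $W$, and let $X_t$ be as in \eqref{sde}. Let $N_r$ be the open $r$-neighborhood of $[x_2,\infty]$ in $\overline\HH$, and let $T_r$ be the capacity time at which $\eta_{2n}$ reaches its closure. Put
\[
M_t(z)=g_t'(z)^{1/2}f(g_t(z);X_t).
\]

\begin{lem}\label{mart}
For all but countably many small $r$, and for all $z\in N_r\cap\HH$, the process $M_{t\wedge T_r}(z)$ is a martingale and the processes $C_k(X_{t\wedge T_r})$ are submartingales.
\end{lem}

\begin{proof}
Define $T_r^\delta$, $X^\delta$ and $M^\delta$ in the same way from $\varphi_\delta(\Gamma_{2n})$. For small $\delta$, the time $T_r^\delta$ comes before $\tau^\delta$. Consider all possible polygons $D_t$ up to that time. Their images eventually contain $N_{r'}\cap\HH$ for any $r'<r$. So they form a Carath\'eodory precompact family in which the marked points stay apart. They have the same limits as the slit domains, since they are obtained by removing triangles within $\delta$ of the curve.

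By compactness, Proposition~\ref{conv} holds uniformly over this family. With $\zeta=\varphi^{-1}(z)$, and $t$ denoting both a lattice step and its capacity time, we get
\[
c_\delta\,\varphi'(\zeta)^{-1/2}F^t(\zeta)=\pm M^\delta_t(z)+o(1),\qquad |F^t(b_{2k-1})|^2=C_k(X^\delta_t)+o(1).
\]
The left-hand sides are a martingale and a submartingale, respectively.

The sign does not depend on $t$. Indeed, $M^\delta_t(z)$ is bounded, is bounded away from zero by Lemma~\ref{explicit}, and changes by $o(1)$ in one step. Also, $F^t(\zeta)$ is an average of the at most two possible values at the next step, with weights bounded below by an absolute constant. So neither of these values can carry the opposite sign.

The times $T_r$ are monotone in $r$. Hence, outside a countable set of $r$, we have $T_r^\delta\to T_r$ almost surely. Then the stopped processes $M^\delta(z)$ and $C_k(X^\delta)$ converge boundedly and almost surely. The martingale identity and the submartingale inequality, tested against continuous functions of the past of the driving function, pass to the limit.
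\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{lem}\label{drive}
Until $\eta_{2n}$ reaches $[x_2,\infty]$, the process $W$ solves \eqref{sde} with $\kappa=16/3$ and $Z$ given by \eqref{Z}.
\end{lem}

\begin{proof}
We work up to a time $T_r$ as in Lemma~\ref{mart}, and let $r\to0$ at the end. Substitute $g_t(z)$ and $X_t$ into \eqref{square}, recalling that $C_1=1$. This expresses $1/(g_t(z)-W_t)$ through sums and products of $M_t(z)$, the $C_k(X_t)$, and processes of finite variation. Hence $W$ is a continuous semimartingale. Let $Y$ be its finite variation part.

By It\^o's formula, the martingale property of $M_t(z)$ means that
\[
\partial_1f\,dY+\frac12\partial_1^2f\,d\langle W\rangle+\Big(\frac{2\,\partial_wf}{w-x_1}-\frac{f}{(w-x_1)^2}+\sum_{1<i<2n}\frac{2\,\partial_if}{x_i-x_1}\Big)dt=0,
\]
where $f=f(w;x)$ is evaluated at $w=g_t(z)$ and $x=X_t$. Take densities with respect to $dt+d\langle W\rangle+|dY|$. For almost every $t$, the identity then holds for all rational $z\in N_r\cap\HH$ at once, and so, by analyticity, for all $w\in\HH$. Insert \eqref{tip} with $u=w-x_1$. The coefficients of $u^{-5/2}$ and $u^{-3/2}$ give
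\[
\tfrac38\,d\langle W\rangle-2\,dt=0,\qquad \tfrac12\,dY-\tfrac18A\,d\langle W\rangle=0 .
\]
So $d\langle W\rangle=\frac{16}3dt$ and $dY=\frac{16}3\partial_1\log Z(X_t)\,dt$. L\'evy's characterization of Brownian motion completes the proof.
\end{proof}

The coefficients of \eqref{sde} are smooth up to each $T_r$, so the equation determines the law of $\alpha$. For $n=1$ the drift vanishes, and $\eta_2$ is chordal SLE$_{16/3}$. For $n\ge2$, Lemma~\ref{split} shows that the solution is generated by a curve ending at an unmarked point of $(x_2,\infty)$. This point is an additional marked point of whichever of $\HH_R,\HH_L$ has an odd number of the old ones. We can now state the recursive definition of the limit given in \cite{Izy22}.

\begin{defn}\label{def}
For $n=1$, \emph{multiple SLE$_{16/3}$} in $(\HH;x_1,\dots,x_{2n})$ is chordal SLE$_{16/3}$. For $n\ge2$, run the Loewner chain \eqref{sde} until it hits $[x_2,x_{2n}]$. Given this curve, sample independent multiple SLE$_{16/3}$ in $\HH_R$ and $\HH_L$, and append to it the curve that starts at the new marked point. In other domains, the process is defined as a conformal image.
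\end{defn}

The function $Z$ is M\"obius covariant with weight $\frac1{16}=\frac{6-\kappa}{2\kappa}$ in each variable. So, by the usual change of coordinates \cite{Dub}, equation \eqref{sde} describes the same curve in any other normalization, as long as $\infty$ is not swallowed.

\begin{lem}\label{pieces}
Let $n\ge2$. Almost surely, $\varphi_\delta(D_R)\to\HH_R$ and $\varphi_\delta(D_L)\to\HH_L$ as marked domains, and all marked points are closely approximated.
\end{lem}

\begin{proof}
By Lemma~\ref{split}, the endpoint $x$ of $\alpha$ lies inside an arc $(x_J,x_{J+1})$. For small $\delta$, this $J$ is also the index of the arc reached by $\gamma$ at time $\tau^\delta$. The image of the union of the removed triangles converges to $\alpha$, so the domains converge by the kernel theorem. All prime ends of $\HH_R$ and $\HH_L$ are degenerate, because $\alpha$ is a continuous curve.

Every compact subset of $[x_2,\infty]\setminus\{x\}$ has a neighborhood that the removed triangles eventually avoid. Hence the old marked points converge and are closely approximated. The harmonic measure of the piece of far arc between the new marked point and its old neighbor also converges, since the part near $x$ contributes little. So the new marked point converges as well.

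After $\tau^\delta$, the curve $\gamma=\Gamma_I$ runs inside the polygon that carries the new marked side, and this polygon is adjacent to $b_I$. By Theorem~\ref{KS}(a), the limit $\eta_I$ visits the corresponding open component at times arbitrarily close to the end of $\alpha$. Let $w$ be a point visited in this way. For small $\delta$, a piece of $\varphi_\delta(\gamma)$ of small diameter joins the new marked point to a small disc around $w$. Thus the new marked point is closely approximated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show, by induction on $n$, that for every convergent sequence of polygons the images of the interfaces under $\varphi_\delta$ converge to multiple SLE$_{16/3}$ in $\HH$. By Corollary~\ref{transfer}, it suffices to identify subsequential limits. The case $n=1$ is Lemma~\ref{drive}.

Let $n\ge2$. By Lemmas~\ref{split} and~\ref{drive}, the curve $\alpha$ has the law required by Definition~\ref{def}. Given $\gamma[0,\tau^\delta]$, the remaining curves are the interfaces of independent FK--Ising models in $D_R$ and $D_L$, each of which has fewer than $2n$ marked sides. Apply the induction hypothesis to these polygons, and then Corollary~\ref{transfer} to their images under $\varphi_\delta$, as Lemma~\ref{pieces} allows. It follows that the conditional law of the images of the remaining curves converges almost surely to that of independent multiple SLE$_{16/3}$ in $\HH_R$ and $\HH_L$. Dominated convergence and the continuity of concatenation complete the induction.

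It remains to return from $\HH$ to $\Omega$. By Corollary~\ref{transfer}, we only need to check that (R) makes each $b_i$ closely approximated along a subsequence of any given sequence. Take $\eps<1/2$, and let $r$ be as in (R). The limit curves contain no non-constant boundary arcs. So there is a compact set $K\subset\HH$ such that, for small $\delta$, with probability at least $3/4$, the image of the interface from $b_i$ visits $K$ before it gets to distance $r$ from $x_i$. With positive probability, this event and the event in (R) both occur. Hence $b_i$ is joined to a point of $\varphi_\delta^{-1}(K)$ by a path in $D^\delta$ of diameter at most $\eps$. Along a subsequence these points converge in $\Omega$, and a diagonal extraction over $\eps\to0$ gives close approximation. The limit law does not depend on the subsequence, so the theorem follows.
\end{proof}

\begin{thebibliography}{99}

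\bibitem{BBK} M. Bauer, D. Bernard and K. Kyt\"ol\"a, Multiple Schramm--Loewner evolutions and statistical mechanics martingales, \emph{J. Stat. Phys.} 120 (2005).

\bibitem{BPW} V. Beffara, E. Peltola and H. Wu, On the uniqueness of global multiple SLEs, \emph{Ann. Probab.} 49 (2021).

\bibitem{Che} D. Chelkak, Robust discrete complex analysis: a toolbox, \emph{Ann. Probab.} 44 (2016).

\bibitem{CDH} D. Chelkak, H. Duminil-Copin and C. Hongler, Crossing probabilities in topological rectangles for the critical planar FK-Ising model, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{CDHKS} D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen and S. Smirnov, Convergence of Ising interfaces to Schramm's SLE curves, \emph{C. R. Math. Acad. Sci. Paris} 352 (2014).

\bibitem{CHI15} D. Chelkak, C. Hongler and K. Izyurov, Conformal invariance of spin correlations in the planar Ising model, \emph{Ann. of Math.} 181 (2015).

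\bibitem{CHI21} D. Chelkak, C. Hongler and K. Izyurov, Correlations of primary fields in the critical Ising model, arXiv:2103.10263.

\bibitem{CS11} D. Chelkak and S. Smirnov, Discrete complex analysis on isoradial graphs, \emph{Adv. Math.} 228 (2011).

\bibitem{CS12} D. Chelkak and S. Smirnov, Universality in the 2D Ising model and conformal invariance of fermionic observables, \emph{Invent. Math.} 189 (2012).

\bibitem{Dub} J. Dub\'edat, Commutation relations for Schramm--Loewner evolutions, \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem{FPW} Y. Feng, E. Peltola and H. Wu, Connection probabilities of multiple FK-Ising interfaces, \emph{Probab. Theory Related Fields} 189 (2024).

\bibitem{FSKZ} S. Flores, J. Simmons, P. Kleban and R. Ziff, A formula for crossing probabilities of critical systems inside polygons, \emph{J. Phys. A} 50 (2017).

\bibitem{GP} P. Galashin and P. Pylyavskyy, Ising model and the positive orthogonal Grassmannian, \emph{Duke Math. J.} 169 (2020).

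\bibitem{Izy15} K. Izyurov, Smirnov's observable for free boundary conditions, interfaces and crossing probabilities, \emph{Comm. Math. Phys.} 337 (2015).

\bibitem{Izy22} K. Izyurov, On multiple SLE for the FK--Ising model, \emph{Ann. Probab.} 50 (2022); arXiv:2003.08735.

\bibitem{Kar19} A. Karrila, Multiple SLE type scaling limits: from local to global, arXiv:1903.10354.

\bibitem{Kar24} A. Karrila, Limits of conformal images and conformal images of limits for planar random curves, \emph{Enseign. Math.} 70 (2024), 385--423.

\bibitem{KS17} A. Kemppainen and S. Smirnov, Random curves, scaling limits and Loewner evolutions, \emph{Ann. Probab.} 45 (2017).

\bibitem{KS18} A. Kemppainen and S. Smirnov, Configurations of FK Ising interfaces and hypergeometric SLE, \emph{Math. Res. Lett.} 25 (2018).

\bibitem{KS19} A. Kemppainen and S. Smirnov, Conformal invariance of boundary touching loops of FK Ising model, \emph{Comm. Math. Phys.} 369 (2019).

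\bibitem{Sch} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, \emph{Israel J. Math.} 118 (2000).

\bibitem{Smi} S. Smirnov, Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model, \emph{Ann. of Math.} 172 (2010).

\end{thebibliography}

\end{document}
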